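\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\uu}{\mathbf u}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\KK}{\mathsf K}
\newcommand{\bb}{\mathsf b}
\newcommand{\tq}{\widetilde q}
\newcommand{\hP}{\widehat\Psi}
\newcommand{\hf}{\frac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Tetrahedral forms, framings and quantum Borel algebras}
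\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer, Kashaev and Turaev derived invariants of links in 3-manifolds with flat bundles from $\hP$-systems in monoidal categories. These invariants require square roots of certain operators and are defined only up to a phase. We show that every graded $\Psi$-system, with or without square roots, yields an invariant with no phase ambiguity once the link exterior is suitably framed. For pivotal systems a combing is enough. We also prove the conjecture of these authors for the Borel subalgebras of all quantum groups at odd roots of unity.
\end{abstract}
\maketitle

\section*{Introduction}

State sums on triangulations turn monoidal categories into invariants of 3-manifolds. In the construction of Turaev and Viro \cite{TV}, as extended by Barrett and Westbury \cite{BW}, the input is a spherical fusion category and the output is a number. Kashaev \cite{K} found a state sum of another kind, based on cyclic modules over the Borel subalgebra of quantum $\mathfrak{sl}_2$. It involves a link through the vertices of the triangulation, and its value is determined only up to a root of unity. Baseilhac and Benedetti \cite{BB} developed it into the theory of quantum hyperbolic invariants, and Geer, Kashaev and Turaev \cite{GKT} isolated the algebra behind it. Their starting point is a $\Psi$-system graded by a group $G$, whose multiplicity spaces carry three operators $L,R,C$. Their main theorem \cite[Theorem 29]{GKT} assumes that these operators have compatible square roots, in which case one speaks of a $\hP$-system, and that an operator $q$ built from the roots is given by a scalar $\tq$. It produces an invariant $\KK(M,\LL,h,\zeta)$ of a closed oriented 3-manifold $M$, a link $\LL$, a flat $G$-bundle $h$ and a class $\zeta\in H^1(M;\Z/2)$. This invariant is defined up to powers of $\tq$.

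Two problems have remained. One is to understand the phase \cite[Section 7.4]{O}. For $\mathfrak{sl}_2$, Baseilhac and Benedetti \cite{BB2} disposed of a sign, leaving an ambiguity by $N$-th roots of unity. The other is Conjecture 42 of \cite{GKT}, which predicts that quantum groups and their Borel subalgebras at odd roots of unity give $\hP$-systems. Geer and Patureau-Mirand \cite{GP} settled it for the full quantum groups. For Borel subalgebras, \cite{GKT} treats a real family of modules in type $A_1$, and Karemera \cite{Kar} treats a one-parameter family of modules over an algebra related to $\mathfrak{sl}_3$.

This paper addresses both problems. We first show that the hypothesis on $q$ always holds, and that in any graded $\Psi$-system $L$ and $R$ commute up to a root of unity $\xi$ (Section \ref{s1}). We then observe that the multiplicity spaces form a local system on the configuration space of three points in $\C$, and that the $6j$-symbols form a flat section over half of the configuration space of four points (Section \ref{s2}). A framing turns the directions to nearby vertices into such configurations, by stereographic projection. This leads to our main result, Theorem \ref{main}: any graded $\Psi$-system, over any field, gives an exactly defined invariant $\ZZ(M,\LL,h,\uu)$, where $\uu$ is a framing of the link exterior that is invariant under rotation about the link. Changing the degree of $\uu$ by one multiplies $\ZZ$ by $\xi$. Such framings exist precisely when $\LL$ is null-homologous modulo $2$. If $C=1$, a combing suffices, and every link has one. This material occupies Sections \ref{s3} and \ref{s4}.

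In Section \ref{s5} we show that for a $\hP$-system the framed invariant is an exact lift of $\KK(M,\LL,h,0)$. Theorem \ref{main} also covers systems without square roots, such as Kashaev's at even roots of unity. In Section \ref{s6} we prove the conjecture for the Borel subalgebras of all types, on the whole unramified locus, and compute $\tq$. For these systems the combed invariant lifts $\KK(M,\LL,h,\zeta)$ for all $\LL$ and $\zeta$, up to the value of a character. For a general $\hP$-system we do not lift $\KK$ when $\zeta\ne0$ or when $\LL$ is non-trivial modulo $2$.

The idea that a framing can replace sphericality is not new. It underlies Kuperberg's invariant \cite{Ku}, which depends on the degree in the same way, the invariant of Mihalache, Suzuki and Terashima \cite{MST}, and the work of Douglas, Schommer-Pries and Snyder \cite{DSS}. These concern finite-dimensional Hopf algebras or finite tensor categories. The combinatorics of framings on branched triangulations is due to Benedetti and Petronio \cite{BP}.

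\section{Graded $\Psi$-systems}\label{s1}

\subsection{Notation}
We recall what we need from \cite{GKT}, numbering its statements as in the arXiv version. Consider a strict linear monoidal category whose ground ring $\Bbbk$ is a field. A \emph{$\Psi$-system} consists of objects $V_i$, $i\in I$, with $\Hom(V_i,V_j)=\delta_{ij}\Bbbk$, an involution $i\mapsto i^*$, and morphisms $b_i\colon\mathbb I\to V_i\otimes V_{i^*}$, $d_i\colon V_i\otimes V_{i^*}\to\mathbb I$ such that each pair $(b_i,d_{i^*})$ is a duality. Put
\[H^{ij}_k=\Hom(V_k,V_i\otimes V_j),\qquad H_{ij}^k=\Hom(V_i\otimes V_j,V_k).\]
If some $H^{ij}_k$ is non-zero, $V_i\otimes V_j$ is required to \emph{split}: its identity is a sum of morphisms factoring through objects of the system.

The two multiplicity spaces are finite-dimensional and dual under composition. This gives a symmetric form on $H=\hat H\oplus\check H$, where $\hat H=\bigoplus H^k_{ij}$ and $\check H=\bigoplus H^{ij}_k$. Transposes are denoted by a star. For $x\in H^{ij}_k$ put
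\[Ax=(d_{i^*}\otimes1)(1\otimes x)\in H^j_{i^*k},\qquad Bx=(1\otimes d_j)(x\otimes1)\in H^i_{kj^*},\]
and extend $A,B$ to involutions of $H$. The operators $L=A^*A$, $R=B^*B$, $C=(AB)^3$ are symmetric and preserve each multiplicity space. The operator $C$ commutes with $L$ and $R$, and \cite[Lemmas 5, 12, 16]{GKT}
\begin{equation}\label{rel}
\begin{gathered}
A^*B^*A^*=BAB,\qquad BRB=R^{-1},\\ BLB=R^{-1}LC,\qquad L=BAR^{-1}AB.
\end{gathered}
\end{equation}
We call the system \emph{pivotal} if $C=1$.

Label the edges $01,12,23,02,13,03$ of a tetrahedron by $i,j,l,k,n,m$. The tetrahedral forms are
\begin{align*}
T&=\langle x_1(x_2\otimes1)(1\otimes x_3)x_4\rangle&&\text{on }H^m_{kl}\otimes H^k_{ij}\otimes H^{jl}_n\otimes H^{in}_m,\\
\bar T&=\langle x_1(1\otimes x_2)(x_3\otimes1)x_4\rangle&&\text{on }H^m_{in}\otimes H^n_{jl}\otimes H^{ij}_k\otimes H^{kl}_m.
\end{align*}
The arguments of $T$ belong to the faces $023,012,123,013$, and those of $\bar T$ to $013,123,012,023$. A subscript on an operator indicates the argument on which it acts. We use the following results \cite[Lemmas 6, 7, 13]{GKT}.

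\emph{Symmetry.} With arguments matched according to faces, the forms $T$ of the vertex orders $1023$, $0213$, $0132$ are respectively
\begin{equation}\label{sym}
\bar TA_1^*A_3,\qquad \bar TA_2B_3,\qquad \bar TB_2B_4^*.
\end{equation}

\emph{Inversion.} If $V_i\otimes V_j$ and $V_j\otimes V_l$ split, then $T$ and $\bar T$ are the matrices of mutually inverse isomorphisms between $\bigoplus_nH^{jl}_n\otimes H^{in}_m$ and $\bigoplus_kH^{kl}_m\otimes H^{ij}_k$.

\emph{Pentagon.} Suppose that the product of the objects on $12$ and $23$ splits. Then the contraction of the forms $T$ of $0123$, $0134$, $1234$, summed over the label of $13$, equals the contraction of those of $0124$, $0234$.

Finally,
\begin{equation}\label{four}
\begin{gathered}
TC_1C_2=TC_3C_4,\qquad TR_1L_2=TR_3L_4,\\ TR_1R_2=TC_3R_4,\qquad TL_1=TC_2L_3L_4.
\end{gathered}
\end{equation}

A \emph{$\hP$-system} has in addition commuting symmetric square roots $R^\hf,C^\hf$ that preserve the multiplicity spaces. They must satisfy $AC^\hf A=BC^\hf B=C^{-\hf}$ and $BR^\hf B=R^{-\hf}$, and \eqref{four} must hold for the roots, where $L^\hf=BAR^{-\hf}AB$. One then sets $q=R^\hf BL^\hf BL^{-\hf}C^{-\hf}$.

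\subsection{The scalars $\xi$ and $\tq$}
A \emph{grading} by a group $G$ is the algebraic data of \cite[Section 9.2]{GKT}. It consists of finite sets $I_g\subset I$, $g\in G$, and a function $\bb\colon I\to\Bbbk$. Call $g$ \emph{generic} if $I_g\neq\emptyset$. The axioms are:
\begin{itemize}
\item[(G1)] $I_g^*=I_{g^{-1}}$;
\item[(G2)] if $i\in I_g$, $j\in I_{g'}$ and $H^{ij}_k\ne0$, then $k\in I_{gg'}$;
\item[(G3)] if $i\in I_g$, $j\in I_{g'}$ and $gg'$ is generic, then some $H^{ij}_k\neq0$;
\item[(G4)] every finite subset of $G$ has a left translate consisting of generic elements;
\item[(G5)] $\bb(i^*)=\bb(i)$, and $\sum_{i\in I_g,j\in I_{g'}}\bb(i)\bb(j)\dim H^{ij}_k=\bb(k)$ for generic $g,g'$ and $k\in I_{gg'}$.
\end{itemize}
Indices outside $\bigcup I_g$ never enter a state sum, and we discard them. From now on all systems are graded.

\begin{lemma}\label{scalar}
If an operator $t$ on $\check H$ preserves each $H^{ij}_k$ and $Tt_3=Tt_4$, then $t$ is a scalar.
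\end{lemma}
\begin{proof}
Suppose that $H^{jl}_n$ and $H^{in}_m$ are non-zero and $V_i\otimes V_j$ splits. By inversion, $t\otimes1=1\otimes t$ on their tensor product. So $t$ acts on both spaces by the same scalar.

Now take any non-zero $H^{jl}_n$ and $H^{j'l'}_{n'}$. By (G4), (G3) and the isomorphism $B$, there are $m,i,i'$ such that $H^{in}_m$, $H^{i'n'}_m$ are non-zero and $V_i\otimes V_j$, $V_{i'}\otimes V_{j'}$ split. Likewise there is a non-zero $H^{pm}_r$ such that $V_p\otimes V_i$ and $V_p\otimes V_{i'}$ split. Then $t$ takes the same value on all five spaces.
\end{proof}

\begin{corollary}\label{xi}
There is a root of unity $\xi\in\Bbbk$ with $LR=\xi RL$ on $\check H$. In a $\hP$-system, $q$ acts on $\hat H$ by a scalar $\tq$ and on $\check H$ by $\tq^{-1}$, so the hypothesis on $q$ in \cite[Theorem 29]{GKT} always holds. Moreover, $L^\hf R^\hf=\tq^{-2}R^\hf L^\hf$ on $\check H$ and $\xi=\tq^{-8}$.
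\end{corollary}
\begin{proof}
By \cite[Lemmas 14, 19]{GKT}, the operators $LRL^{-1}R^{-1}$ and $q$ satisfy the hypothesis of Lemma \ref{scalar}, and $q^*=q^{-1}$. Determinants show that $\xi^{\dim H^{ij}_k}=1$. The last claims follow from the identity $qL^\hf R^{-\hf}q=R^{-\hf}L^\hf$ in the proof of \cite[Lemma 20]{GKT}.
\end{proof}

\section{Braids and the tetrahedral forms}\label{s2}

\subsection{The local system of a triangle}
For a simplex $\Delta$, let $\Conf(\Delta)$ be the space of injective maps $v\mapsto z_v$ from its vertices to $\C$. Each order of the vertices gives a base point, namely the convex set of increasing real configurations. Let $s_r$ be the counterclockwise half twist of the $r$-th and $(r+1)$-st points. For a loop of configurations, $\omega(vw)$ denotes the winding number of $z_v-z_w$.

Let $f$ be an oriented triangle whose oriented edges are labeled by $I$, with opposite edges receiving dual labels. Given an order $012$ of the vertices, let $i,j,k$ be the labels of $01,12,02$. Attach to this order the space $H^{ij}_k$ if it agrees with the orientation, and $H^k_{ij}$ otherwise. Let the half twists act by
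\[s_1=A,\ \ s_2=B^*\ \text{ on }\check H,\qquad s_1=A^*,\ \ s_2=B\ \text{ on }\hat H.\]

\begin{lemma}\label{loc}
This defines a local system $\mathcal H_f$ on $\Conf(f)$, and $\mathcal H_{-f}$ is its dual. A pure braid acts on $H^{ij}_k$ as a power of $\xi$ times
\begin{equation}\label{mono}
L^{\omega(01)-\omega(02)}R^{\omega(02)-\omega(12)}C^{-\omega(02)}.
\end{equation}
The commutator $[s_1^2,s_2^2]$ acts as $\xi^{\pm1}$.
\end{lemma}
\begin{proof}
The braid relation is the first identity of \eqref{rel} on $\hat H$, and its transpose on $\check H$. The pairing is preserved because $A^2=B^2=1$. The pure braid group is generated by $s_1^2$, $s_2^2$ and the full twist $(s_2s_1)^3$, which act on $\check H$ as $L$, $R^{-1}$ and $C^{-1}$. Now apply Corollary \ref{xi}.
\end{proof}

\subsection{The flat section of a tetrahedron}
Let $t$ be an oriented labeled tetrahedron, with its faces oriented as its boundary. Call an order of the vertices \emph{right} if it agrees with the orientation, and \emph{left} otherwise. Define $\Conf^+(t)\subset\Conf(t)$ by the condition $\operatorname{Im}\lambda\le0$, where
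\[\lambda=\frac{(z_1-z_0)(z_3-z_2)}{(z_2-z_0)(z_3-z_1)}\]
for a right order $0123$. The condition is the same for all right orders. We regard $\mathcal H_t=\bigotimes_{f\subset\partial t}\mathcal H_f$ as a local system on $\Conf^+(t)$. At a right order $T$ is a linear form on its fiber, and at a left order $\bar T$ is.

\begin{lemma}\label{flat}
These $24$ forms are the values of one flat section $T_t$ of the dual of $\mathcal H_t$.
\end{lemma}
\begin{proof}
The half twists $s_1^{-1},s_2,s_3^{-1}$ from a right order can be performed inside $\Conf^+(t)$, by moving one point along a small semicircle around its neighbor. Their inverses are $s_1,s_2^{-1},s_3$ from a left order. Call these paths \emph{elementary}. Formulas \eqref{sym} say exactly that transport along elementary paths matches the given forms. For example, $s_1^{-1}$ acts by $A^*$ on the argument of the face $013$, which lies in $\check H$, and by $A$ on that of the face $012$, which lies in $\hat H$.

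We claim that loops made of elementary paths generate the first homology of $\Conf^+(t)$. This space fibers over a contractible set of cross-ratios. The fiber is homotopy equivalent to a circle bundle over the four-punctured sphere, which records the position of $\infty$. So $H_1\cong\Z^4$. Since $\lambda$ and $1-\lambda$ stay in half-planes, winding numbers map $H_1$ to the rank four lattice
\[\Omega=\{\omega\in\Z^6:\ \omega(01)+\omega(23)=\omega(02)+\omega(13)=\omega(03)+\omega(12)\}.\]
Start from a right order. Alternating the first two transpositions six times gives a loop with $\omega=-1$ on the edges of $012$ and $0$ elsewhere. Moving the first point to the last place four times gives $\omega(13)=1$, $\omega(02)=-1$ and $0$ elsewhere. These vectors, taken for all right orders, generate $\Omega$. Hence $H_1\cong\Omega$, and the claim follows.

By Lemma \ref{loc}, the monodromy group of $\mathcal H_t$ is nilpotent. A subset of a nilpotent group that generates the abelianization generates the group. So the whole monodromy group fixes $T$.
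\end{proof}

\section{Three-manifold invariants}\label{s3}

\subsection{Topological preliminaries}
Let $M$ be a closed connected oriented 3-manifold and $\LL\subset M$ a non-empty link. An \emph{$H$-triangulation} $\T$ is a decomposition of $M$ into embedded tetrahedra such that $\LL$ is a union of edges containing all vertices. Such triangulations exist. Up to isotopy of the pair, any two are related through $H$-triangulations by the following moves and their inverses \cite[Propositions 4.20, 4.23]{BB}. A \emph{Pachner move} replaces two tetrahedra by three. A \emph{bubble move} inserts at a face $012$ with $02\subset\LL$ two tetrahedra $0123$ glued along three faces, and reroutes the link through $03$ and $32$.

A \emph{coloring} is a $G$-valued 1-cocycle $\Phi$ on $\T$. It is \emph{admissible} if its values are generic. Every conjugacy class $h$ of homomorphisms $\pi_1(M)\to G$ is represented by an admissible coloring \cite[Lemma 30]{GKT}. A \emph{state} $\varphi$ labels each oriented edge $e$ by an element of $I_{\Phi(e)}$, with $\varphi(-e)=\varphi(e)^*$.

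Let $X$ be the exterior of $\LL$. The tubular neighborhood provides rotations of $\partial X$ along the meridians. A \emph{framing} of $(M,\LL)$ is a positive frame field on $X$ that is invariant on $\partial X$ under these rotations. A \emph{combing} is a nowhere zero vector field with the same property.

Collapsing the meridians turns $X$ into $M$, and turns $TX$ into an oriented rank three bundle $\E$ over $M$. Framings are trivializations of $\E$, and combings are nowhere zero sections. Along a meridian, an invariant frame differs from a framing of $M$ by the non-trivial loop in $SO(3)$. So $w_2(\E)$ is dual to $\LL$, and framings exist if and only if $[\LL]=0$ in $H_1(M;\Z/2)$. Combings always exist. By a \emph{field} $\uu$ we mean a framing or, if the system is pivotal, a combing. We write $u$ for its first vector.

Give $\E$ a metric and take fields to be orthonormal. Sections $\gamma$ of the bundle of groups $\Spin(\E)$ act on fields. Each section is homotopic to one equal to $1$ outside a ball, and the degree of the resulting map $S^3\to S^3$ identifies the group of homotopy classes with $\Z$. The sign of $\deg\gamma$ depends on an orientation of $\Spin(3)$, which we fix in the proof of Lemma \ref{degree}. Homotopic fields differ by a section of degree $0$.

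\subsection{Pointers}
Smooth the cell decomposition dual to $\T$ so that its 2-skeleton is locally standard and meets the tubular neighborhood in meridian discs. The 3-cell $D_v$ dual to a vertex $v$ meets $\LL$ in an unknotted arc. Identify this pair with a round ball and its axis, respecting the rotations near the arc. The radial field pointing to the center then gives a nowhere zero section of $\E$ over $D_v$.

A \emph{system of pointers} consists of a metric on $\E$ and unit sections $\nu_v$ over the cells $D_v$, subject to two conditions.
\begin{itemize}
\item[(P1)] Along $\partial D_v$ the section $\nu_v$ points strictly into $D_v$. Among such sections it is homotopic to the radial one.
\item[(P2)] At each dual vertex, the tangent cone of $D_v$ is the set of vectors $y$ with $\langle y,\nu_v\rangle\ge\langle y,\nu_w\rangle$ for all four pointers $\nu_w$.
\end{itemize}
By (P1), different pointers at the same point are distinct.

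\begin{lemma}\label{pointers}
Up to isotopy of $(M,\LL)$, any two systems of pointers for $\T$ are joined by a path.
\end{lemma}
\begin{proof}
The smoothing and the tubular neighborhood are unique up to isotopy. By the theorems of Smale and Cerf, the identification with the round ball is unique up to isotopy and rigid symmetries. So the homotopy class in (P1) is well defined. At a dual vertex, the metrics and pointers satisfying (P2) correspond, up to scale, to the ellipsoids circumscribed about a fixed tetrahedron. They therefore form a connected set. A path chosen at the dual vertices extends, because pointing inward is a convex condition.
\end{proof}

A frame $(u,u',u'')$ defines the stereographic projection from $u$ of the unit sphere onto $\C$, with $u'\mapsto1$ and $u''\mapsto\pm\sqrt{-1}$. By (P2), the four pointers at the point dual to $t$ span a tetrahedron oriented like $t$. We fix the sign once and for all so that they project into $\Conf^+(t)$.

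Call a frame at a point \emph{adapted} if $u$ differs from all pointers at that point, and call a field adapted if it is so everywhere. On the edge dual to a face $f$, projection of the pointers is a homotopy equivalence from the space of adapted frames to $\Conf(f)$. Indeed, both spaces fiber over the sphere minus the pointers, with fibers $SO(2)$ and the affine group of $\C$. The same holds at a dual vertex for $\Conf^+(t)$.

\subsection{Decorations and state sums}
A \emph{decoration} $z$ of $\T$ assigns a point $z_t\in\Conf^+(t)$ to each tetrahedron. To each face $f$ it assigns a path in $\Conf(f)$ joining the restrictions of the two adjacent points. The two adjacent tetrahedra induce opposite orientations on $f$. Their local systems are therefore dual, and we contract them after transport along the path. For an admissible coloring $\Phi$ put
\[\langle\T,\Phi,z\rangle=\sum_\varphi\ \prod_{e\subset\LL}\bb(\varphi(e))\ \operatorname{cntr}\Bigl(\bigotimes_tT_t(z_t)\Bigr)\in\Bbbk.\]
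By Lemma \ref{flat}, this sum depends only on the homotopy class of $z$.

An adapted framing determines a decoration, by projecting the pointers along the dual graph. We denote its state sum by $\langle\T,\Phi,\uu\rangle$. An adapted combing is first completed to a frame along the dual graph. Two completions differ by full twists, which act trivially when $C=1$.

\begin{theorem}\label{main}
Fix any graded $\Psi$-system. Let $\uu$ be a framing of $(M,\LL)$ or, if $C=1$, a combing. Let $\Phi$ be an admissible coloring representing $h$. Then there is a section $\gamma$ of $\Spin(\E)$ such that $\gamma\uu$ is adapted, and
\[\ZZ(M,\LL,h,\uu)=\xi^{-\deg\gamma}\,\langle\T,\Phi,\gamma\uu\rangle\in\Bbbk\]
does not depend on $\T$, $\Phi$, $\gamma$ or the pointers. It is an invariant of the oriented diffeomorphism type of $(M,\LL)$ equipped with $h$ and the homotopy class of $\uu$. For every section $\gamma$,
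\[\ZZ(M,\LL,h,\gamma\uu)=\xi^{\deg\gamma}\,\ZZ(M,\LL,h,\uu).\]
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{s4}

Regard $\Spin(\E_x)$ as the unit sphere in the quaternion algebra $\mathbb R\oplus\E_x$. Right multiplication by $u(x)$ makes this algebra a copy of $\C^2$. For $x\in D_v$, the elements rotating $u$ to $\nu_v$ form the unit circle $S_v$ of a complex line. As $D_v$ is contractible, we can choose a continuous family $\phi_v$ of non-zero linear forms vanishing on these lines. Thus $\gamma\uu$ is adapted if and only if $\phi_v(\gamma)\ne0$ on $D_v$ for every $v$.

At a point lying in $k$ of the cells $D_v$, the allowed values of $\gamma$ form the complement $Y_k$ of $k$ Hopf circles. It is the product of a circle and a $k$-punctured sphere. So $Y_k$ is aspherical, and $\pi_1(Y_k)$ is abelian for $k\le2$. The winding numbers of the $\phi_v$ identify $H_1(Y_k)$ with $\Z^k$.

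\begin{lemma}\label{exist}
There is a section $\gamma$ with $\gamma\uu$ adapted. Its values at the dual vertices may be any allowed ones.
\end{lemma}
\begin{proof}
At each dual vertex choose a value of $\gamma$ and logarithms of the numbers $\phi_v(\gamma)$. Since $H_1(Y_3)=\Z^3$, we can extend $\gamma$ over each dual edge so that the three logarithms at one end continue to those at the other. The boundary of each dual 2-cell is then null-homotopic in $Y_2$, so $\gamma$ extends over it. It extends over the 3-cells because $\pi_2(Y_1)=0$.
\end{proof}

\begin{lemma}\label{degree}
If $\uu$ and $\gamma\uu$ are adapted, then $\langle\T,\Phi,\gamma\uu\rangle=\xi^{\deg\gamma}\langle\T,\Phi,\uu\rangle$.
\end{lemma}
\begin{proof}
Normalize $\phi_v(1)=1$ and choose a logarithm of $\phi_v(\gamma)$ on each ball $D_v$. At each dual vertex, join $\gamma$ to $1$ by a path in $Y_4$ along which all four logarithms continue to $0$. Extend this to a homotopy through allowed sections, which changes neither side of the formula. Now $\gamma=1$ at the dual vertices. On the edge dual to $f$ it is a loop $c_f$ with zero winding numbers, so $c_f\in[\pi,\pi]$, where $\pi=\pi_1(Y_3)$.

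Every $c\in[\pi,\pi]$ dies in $\pi_1(Y_2)$. Hence there is an allowed section that equals $1$ outside a small ball $U$ about the midpoint of the dual edge and restricts to $c$ on that edge. By asphericity it is unique up to homotopy; let $\deg c$ be its degree. By asphericity again, $\deg\gamma=\sum_f\deg c_f$. Juxtaposing balls shows that $c\mapsto\deg c$ is a homomorphism. It is invariant under conjugation, since a conjugating loop can be inserted radially in a collar of $U$, where it contributes no degree.

We have $\pi=\langle a,b\rangle\times\Z$, where $a,b$ are meridians of $S_0,S_1$. So $[\pi,\pi]/[\pi,[\pi,\pi]]$ is generated by $[a,b]$. The group $\pi$ embeds in the pure braid group. Modulo the center, $a,b$ form a free basis of that group, as do $s_1^2,s_2^2$. By Lemma \ref{loc}, $[a,b]$ multiplies the state sum by $\xi^{\pm1}$. It remains to prove that $\deg[a,b]=\pm1$. The picture is the same at every face, so both signs are universal, and we orient $\Spin(3)$ to make them agree.

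Let $U_v=U\cap D_v$ and $U_{vw}=U_v\cap U_w$. Let $a,b$ bound discs $\Delta_a,\Delta_b$ that meet each other only at the base point, and each of which meets $S_0\cup S_1\cup S_2$ once. Construct the section so that it maps $U_{02}$ into $a\cup\Delta_b$, $U_{12}$ into $\Delta_a\cup b$, and $U_2$ into the contractible set $\Delta_a\cup\Delta_b$. A point $p\in S_0\setminus\Delta_a$ then has preimages only in $U_1$. Their signed number is the class of the image of $\partial U_1$ in $H_2(S^3\setminus(S_1\cup p))=\Z$. The piece $U_{12}$ contributes nothing. The piece $U_{01}$ fills $[a,b]$ in $S^3\setminus(S_0\cup S_1)$, which retracts to a torus with basis $a,b$. It therefore represents the fundamental class of this torus, which encloses $p$ once.
\end{proof}

Consequently $\ZZ(\T,\Phi,\uu)=\xi^{-\deg\gamma}\langle\T,\Phi,\gamma\uu\rangle$ does not depend on $\gamma$. It satisfies the last formula of the theorem, and so depends only on the homotopy class of $\uu$. Being adapted is an open condition and the state sum is locally constant. By Lemma \ref{pointers}, $\ZZ(\T,\Phi,\uu)$ does not depend on the pointers either.

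Next we describe the decorations that come from framings. Order the vertices of $\T$. Every decoration is homotopic to a \emph{real} one, in which each $z_t$ is real and increasing. For an oriented face $vwx$, let $\omega_{vwx}$ denote the winding numbers of its path, run away from the tetrahedron that induces this orientation. Call the edges $02$ and $13$ of an ordered tetrahedron its \emph{diagonals}, and let $n(e)$ be the number of tetrahedra having $e$ as a diagonal. Put $\chi(e)=0$ if $e\subset\LL$, and $\chi(e)=1$ otherwise. For $e=vw$ consider the equations
\begin{align}
\sum\nolimits_x\omega_{vwx}(vw)&=0,\label{a}\\
\sum\nolimits_x\bigl(\omega_{vwx}(xw)-\omega_{vwx}(xv)\bigr)&=\tfrac12n(e)-\chi(e),\label{b}
\end{align}
where the sums run over the faces containing $e$.

\begin{lemma}\label{wind}
Consider adapted frames along the dual graph that realize a real decoration up to homotopy. The differences between the two sides of \eqref{a} and of \eqref{b} form the complete obstruction to extending them, as adapted frames, over the 2-cell dual to $e$. The vector $u$ alone extends if and only if \eqref{b} holds.
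\end{lemma}
\begin{proof}
At a point of the 2-cell, the adapted frames form a homotopy torus. One coordinate is $\arg(z_v-z_w)$, which gives \eqref{a}. The other is the position of $u$ in the sphere minus $\nu_v,\nu_w$, an annulus that retracts to the tangent circle of the 2-cell. Along the edge dual to $vwx$, the pointer $\nu_x$ is homotopic to the outer normal of the 2-cell. The angle from $u$ to $\nu_x$ is the argument of $r_x=(z_x-z_v)/(z_x-z_w)$.

Go around $e$ so that we pass from the face $vwx$ to the face $vwy$ when $vwxy$ is a right order. This is the direction in which $\omega_{vwx}$ is measured. At each corner the angle jumps by $\arg(r_y/r_x)=\arg(1-\lambda)\in[0,\pi]$, in the sense in which the normal turns there. For a real configuration the jump is $\pi$ if $e$ is a diagonal, and $0$ otherwise. So the number of turns of the normal relative to $u$ is $\hf n(e)$ minus the left side of \eqref{b}.

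Relative to a trivialization over the 2-cell, the normal makes $\chi(e)$ turns. For $e\subset\LL$ this holds because the normal is homotopic to the invariant field pointing away from $\LL$, which extends over the 2-cell in $\E$. Comparing the two counts gives \eqref{b}.
\end{proof}

\begin{lemma}\label{moves}
The scalar $\ZZ(\T,\Phi,\uu)$ is unchanged by Pachner and bubble moves between admissibly colored $H$-triangulations.
\end{lemma}
\begin{proof}
\emph{Pachner move.} Number the five vertices as in the pentagon identity, so that all five tetrahedra are right. Let $\nu_0,\dots,\nu_4$ be the unit vectors that project to $z_k=k-\sqrt{-1}\,\varepsilon k^3$ in the standard frame, with $\varepsilon>0$ small. For $k_0<k_1<k_2<k_3$, the imaginary part of $\log\lambda$ is $-\varepsilon(k_3-k_0)(k_2-k_1)+O(\varepsilon^2)$. So all five ordered quadruples have the same orientation, and the $\nu_k$ span a bipyramid with axis $13$.

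Dually, the move takes place in a ball disjoint from $\LL$. There it is modeled by the regions of $\mathbb R^3$ on which one of the functions $\langle x,\nu_k\rangle+c_k$ is largest. For $c=0$ the five regions meet at the origin. Small values of $c$, cut off near the boundary of the ball, give the two triangulations.

Choose pointers for the degenerate decomposition that equal the constants $\nu_k$ in this ball. The proof of Lemma \ref{exist} applies to it, and gives $\gamma$ such that $\gamma\uu$ is adapted and standard at the origin. For small $c$ the same pointers satisfy (P1) and (P2) for both triangulations, and $\gamma\uu$ is adapted to both. Letting $\varepsilon$ tend to $0$ deforms the two decorations so that they are constant and real on the five tetrahedra and agree elsewhere. The state sums are then equal by the pentagon identity.

\emph{Bubble move.} Dually, this move takes place in a ball $U$ around an arc. The arc runs in the 2-cell dual to $02$, from $\LL$ to the edge dual to $012$. The picture in $U$ is the same for all bubble moves, and it is symmetric under a reflection $\iota$ reversing that edge. Take the pointers in $U$ to be standard and symmetric. After the move, carry the old pointers along an isotopy supported in $U$ that shrinks the old cells to the new ones, and adjust them near the new dual vertices.

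Let $\uu$ be adapted before the move. If it is a combing, complete it to a frame on $U$. Choose a path from its configuration at the center of the dual edge to a real one with $z_0<z_1<z_2$. Use this path to insert the two new tetrahedra, with the configuration $z_0<z_1<z_2<z_3$ and constant paths on their three common faces. By inversion, summing over the label of $13$ replaces these tetrahedra by the factor $\dim H^{kl}_m$. By (G5), $\sum_{l,m}\bb(l)\bb(m)\dim H^{kl}_m=\bb(k)$. So the state sum is unchanged.

The move raises $\hf n(02)$ and $\chi(02)$ by one. The new edges have $\hf n=\chi$, with common value $1$ for $13$ and $0$ for $03,23$. Nothing else changes in \eqref{a} and \eqref{b}. By Lemma \ref{wind}, the new decoration comes from an adapted field $\gamma\uu$ with $\gamma=1$ outside $U$.

By asphericity, $\deg\gamma$ depends only on the pair consisting of $\uu|_U$ and the chosen path. These pairs form a connected space, since adapted frames map to $\Conf(012)$ by a homotopy equivalence. So $\deg\gamma$ is a universal integer. Applying $\iota$ and reversing $u''$ conjugates all configurations. It thus turns one such pair into another, and it changes the sign of the degree. Hence $\deg\gamma=0$.
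\end{proof}

\begin{lemma}\label{gauge}
The scalar $\ZZ(\T,\Phi,\uu)$ depends on $\Phi$ only through $h$.
\end{lemma}
\begin{proof}
By the induction in \cite[Lemma 34]{GKT}, it suffices to compare two admissible colorings that differ by a generic gauge $g$ at one vertex $v$. As in \cite{GPT}, we sweep a new vertex $v'$ across the star of $v$.

Let $S$ be the link of $v$, and let $a,b$ be its vertices on $\LL$. The sphere $S$ has no loops, so its dual graph is 2-connected. Hence its triangles can be numbered $\Delta_1\ni a,\dots,\Delta_m\ni b$ so that $S_k=\Delta_1\cup\dots\cup\Delta_k$ is a disc for each $k<m$. Let $\T_k$ be obtained by replacing $v*S$ with
\[(v'*S_k)\cup(vv'*\partial S_k)\cup(v*\overline{S\setminus S_k}),\]
with the link running through $a,v',v,b$. Color $v'v$ by $g$ and $v'x$ by $g\Phi(vx)$. All these colorings are admissible.

One passes from $\T$ to $\T_1$ by a bubble move and a Pachner move, and from $\T_k$ to $\T_{k+1}$ by a Pachner move or its inverse. The inverses of a Pachner move and a bubble move then remove $v$ from $\T_{m-1}$. The result is isotopic to $\T$ and carries the second coloring. Now apply Lemma \ref{moves}.
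\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Connect two $H$-triangulations by moves. For each move, represent $h$ by an admissible coloring of the larger triangulation and restrict it to the smaller one. Lemmas \ref{moves} and \ref{gauge} complete the proof.
\end{proof}

\section{Charged state sums}\label{s5}

In this section we start from a $\hP$-system and order the vertices of $\T$. Suppose that half-integers $\omega(01),\omega(02),\omega(12)$ are given on each ordered face. Let $\langle\omega\rangle$ be the state sum of the forms $T,\bar T$ with the inverse of the operator \eqref{mono} inserted at each face. By Corollary \ref{xi}, it is well defined up to powers of $\tq$. For a real decoration with winding numbers $\omega$, it equals the state sum of the decoration up to such a power.

\begin{lemma}\label{homog}
Let $y$ be a half-integer solution of the homogeneous forms of \eqref{a} and \eqref{b}. Suppose that the cochain $2(y(01)+y(02)+y(12))$ on the dual edges is a coboundary modulo $2$. Then $\langle\omega+y\rangle=\langle\omega\rangle$ up to a power of $\tq$, for every $\omega$.
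\end{lemma}
\begin{proof}
On the edge dual to $vwx$ put $a_v=2(y(vw)+y(vx)-y(wx))$. By the equations, $a_v$ is an integral 1-cocycle on the sphere $\partial D_v$. So it is the coboundary of an integer function $\theta_v$ on the tetrahedra at $v$. Modulo $2$, every $a_v$ is a restriction of the given cochain. After adding constants, we may thus assume that the four numbers $\theta_v$ at each tetrahedron have the same parity. Then $vw\mapsto\hf(\theta_v+\theta_w)$ is an element of $\Omega$ at each tetrahedron, and $2y$ is the sum of the contributions of these elements to the faces.

It remains to see that $T$ and $\bar T$ are invariant under $\hf\Omega$, up to powers of $\tq$. The lattice $\Omega$ is generated by the constant $1$ and the indicator functions of the edges at the vertices $0$, $1$ and $3$. By \eqref{mono}, these act on the arguments of $T$ as
\begin{gather*}
C_1C_2C_3^{-1}C_4^{-1},\qquad (R^{-1}C)_1(R^{-1}C)_2(RC^{-1})_4,\\
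(RL^{-1})_2(RC^{-1})_3(LR^{-1})_4,\qquad (LC)_1(LC)_3^{-1}(LC)_4^{-1}.
\end{gather*}
Each is a product of the relations \eqref{four} and their inverses, and these relations hold for the square roots. The claim for $\bar T$ follows by inversion.
\end{proof}

A \emph{charge} $c$ assigns half-integers to the edges of each tetrahedron. They are equal on opposite edges, add up to $\hf$ on each face, and add up to $\chi(e)$ around each edge $e$. The class $[c]\in H^1(M;\Z/2)$ is evaluated on a loop by summing $2c$ over the edges around which the loop turns.

Put $a=c(01)$ and $a'=c(12)$. Up to a power of $\tq$, the charged forms of \cite[Section 7]{GKT} are $T$ and $\bar T$ with $R^{a'}$ on the face $023$, $R^{-a}$ on $012$, and $L^{-a}R^{-a'}$ on $123$. Thus $\KK(M,\LL,h,[c])=\langle\omega^c\rangle$, where each tetrahedron contributes to $\omega^c$ the numbers
\[\omega_{023}(23)=a',\quad \omega_{012}(12)=-a,\quad \omega_{123}(12)=a,\quad \omega_{123}(23)=-a'.\]
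These add $0$ to the left side of \eqref{a}. To that of \eqref{b} they add $\hf-c(e)$ at a diagonal and $-c(e)$ at any other edge. So $\omega^c$ solves both equations.

\begin{theorem}\label{compare}
For a $\hP$-system and any framing $\uu$ of $(M,\LL)$, the invariant $\ZZ(M,\LL,h,\uu)$ equals $\KK(M,\LL,h,0)$ up to a power of $\tq$.
\end{theorem}
\begin{proof}
We may take $\uu$ adapted, with integral winding numbers $\omega$. Let $[c]=0$. By Lemma \ref{wind}, $y=\omega^c-\omega$ solves the homogeneous equations. Modulo $2$, a tetrahedron contributes $2a',2a,2a+2a',0$ to the cochain of Lemma \ref{homog} on its faces $023,012,123,013$. A loop that turns around an edge $e$ of the tetrahedron therefore picks up $2c(e)$, plus $1$ if $e$ is a diagonal. The turns around diagonals are those at which the loop changes direction relative to the coorientations of the ordered faces, so their number is even. Hence the cochain represents $[c]=0$, and Lemma \ref{homog} applies.
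\end{proof}

\begin{remark}
The graded $\Psi$-system of \cite[Section 12]{GKT} is defined at roots of unity of any order $N$. Its multiplicity spaces have dimension $N$, and $\xi$ has order $N$ by \cite[Lemma 46]{GKT}. For even $N$ it is not part of any $\hP$-system. Otherwise Corollary \ref{xi} and determinants would give $\tq^{2N}=1$, and so $\xi^{N/2}=1$. Theorem \ref{main} applies to it nevertheless.
\end{remark}

\section{The Borel subalgebras of $U_\varpi(\mathfrak g)$}\label{s6}

\subsection{The $\Psi$-system}
Let $\mathfrak g$ be a simple complex Lie algebra with weight lattice $\mathsf P$ and simple roots $\alpha_r$. Let $\rho$ be half the sum of the positive roots, and let short roots have square $2$. Let $\varpi$ be a primitive root of unity of odd order $N\ge3$, with $N$ prime to $3$ in type $G_2$. The Hopf algebra $\BB=\BB^+_\varpi$ is generated by $K_\lambda$, $\lambda\in\mathsf P$, and elements $E_r$. They satisfy the quantum Serre relations and
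\begin{gather*}
K_\lambda K_{\lambda'}=K_{\lambda+\lambda'},\qquad K_\lambda E_r=\varpi^{(\lambda,\alpha_r)}E_rK_\lambda,\\
\Delta K_\lambda=K_\lambda\otimes K_\lambda,\qquad \Delta E_r=E_r\otimes1+K_{\alpha_r}\otimes E_r.
\end{gather*}

We use the following facts \cite{DKP,DPRR}. The subalgebra $U$ generated by the $E_r$ is graded by the root lattice, and $\BB=\bigoplus_\lambda K_\lambda U$. The ordered monomials in root vectors $E_\alpha$, $\alpha>0$, form a basis of $U$. The $K_{N\lambda}$ and $E_\alpha^N$ generate a central Hopf subalgebra $Z$. Hence $\BB$ is free over $Z$. A basis consists of the products $K_\lambda y$, where $\lambda$ runs over representatives of $\mathsf P/N\mathsf P$ and $y$ over the monomials with exponents less than $N$. The top monomial $y_0$ has degree $\theta=2(N-1)\rho$, and all others have smaller degree.

Let $Z_0\subset Z$ be generated by the $E_\alpha^N$ and $K_{\alpha_r}^{\pm N}$. The graded $\Psi$-system of \cite[Theorems 39, 40]{GKT} consists of all simple modules over the unramified locus of $G=\Spec Z_0$. Over this locus the fibers of $\BB$ are semisimple, and all their simple modules have the same dimension $\delta$ \cite{DPRR}. Since $\Spec Z\to G$ is a finite covering, we may use the finer grading by $\Spec Z$ in the proofs. For $g\in\Spec Z$ we write $\BB_g$ for the fiber, so that $\BB_g=\prod_{i\in I_g}\End(V_i)$ for generic $g$.

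The algebra $\BB^-_\varpi$ needs no separate treatment. Its elements $F_rK_{\alpha_r}$ satisfy the relations of the $E_r$ with $\varpi^{-1}$ in place of $\varpi$, and the $F_\alpha K_\alpha$ serve as root vectors.

\subsection{The involution $\sigma$}
Put $\kappa=K_{\theta/2}$. The central element $\kappa^N\in Z_0$ defines a character $\psi$ of $G$. We write $\psi(i)$ for its value on $V_i$. The square of the antipode $S$ is conjugation by $\kappa^2$. So $\sigma(x)=\kappa^{-1}S(x)\kappa$ is an anti-involution of $\BB$.

Let $y\mapsto y^\dagger$ be the anti-involution of $U$ with $E_r^\dagger=-E_r$. Induction on the degree $\beta$ of $y$ gives
\begin{equation}\label{sig}
\sigma(K_\lambda y)=\varpi^{(\beta,\beta)/2+(\lambda,\beta)}K_{-\lambda-\beta}\,y^\dagger.
\end{equation}

\begin{lemma}\label{trace}
Let $t\colon\mathsf P\to\{\pm1\}$ be a character. The graded trace of $\sigma$ on the algebra $\BB/(K_{N\lambda}-t(\lambda),\,E_\alpha^N)$ is
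\[\prod_{\alpha>0}\ \sum_{n=0}^{N-1}\bigl(-t(\alpha)x^\alpha\bigr)^n.\]
\end{lemma}
\begin{proof}
Replace $\varpi$ by a variable. Then $U_\beta$ becomes a finitely generated module over the Laurent polynomials. Its fibers at $\varpi$, at $1$ and at the generic point have the same dimension. By semicontinuity, the same holds for each of the two eigenmodules of $\dagger$. So the graded trace of $\dagger$ on $U$ equals its trace on the classical enveloping algebra, namely $\prod(1+x^\alpha)^{-1}$.

Let $\BB^t$ and $Z^t$ be the quotients by the relations $K_{N\lambda}=t(\lambda)$. In degree $\beta$, the map $\sigma$ permutes the summands $K_\lambda U_\beta$, $\lambda\in\mathsf P/N\mathsf P$. It fixes only the one with $\lambda=\frac{N-1}2\beta$, and by \eqref{sig} acts there as $t(\beta)\dagger$. So its graded trace on $\BB^t$ is $\prod(1+t(\alpha)x^\alpha)^{-1}$.

Since $Z$ is a graded Hopf subalgebra, $S(E_\alpha^N)=-K_{-N\alpha}E_\alpha^N$ modulo products of elements of $Z$ of positive degree. So the graded trace on $Z^t$ is $\prod(1+t(\alpha)x^{N\alpha})^{-1}$. As $\BB^t$ is free over $Z^t$, the required trace is the ratio of the two.
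\end{proof}

There is a non-degenerate pairing of $V_i$ with $V_{i^*}$, unique up to a scalar, such that $(xv\,|\,w)=(v\,|\,\sigma(x)w)$. For $i=i^*$ it is symmetric or alternating. Put $\epsilon=1$ if $\delta\equiv1\pmod 4$, and $\epsilon=-1$ otherwise. The next lemma reads off the type of the pairing from the trace of the antipode, in the manner of \cite{LM}.

\begin{lemma}\label{selfdual}
If $i=i^*$, then the pairing on $V_i$ is symmetric and $\psi(i)=\epsilon$.
\end{lemma}
\begin{proof}
Let $i\in I_g$, so that $g^2=1$. We first show that $i$ is the only self-dual index in $I_g$. The simple $\BB_1$-modules are the characters $\eta$ of $\mathsf P/N\mathsf P$, because the $E_r$ generate a nilpotent ideal of $\BB_1$. For $j\in I_g$, the $\BB_1$-module $V_i^*\otimes V_j$ contains such a character, so $V_j\cong V_i\otimes\eta$. Choose $\lambda\in\mathsf P$ with $\varpi^{(\lambda,\alpha_r)}=\eta(\alpha_r)$ for all $r$, which is possible since $N$ is prime to each $(\alpha_r,\alpha_r)/2$. Then $K_\lambda$ gives an isomorphism $V_i\otimes\eta\cong\eta\otimes V_i$. If $V_j$ is self-dual, it follows that $V_i\otimes\eta^2\cong V_i$. As $\eta$ has odd order, $j=i$.

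The involution $\sigma$ exchanges the blocks $\End(V_j)$ and $\End(V_{j^*})$ of $\BB_g$. Its trace on $\BB_g$ is therefore $\delta$ if the pairing on $V_i$ is symmetric, and $-\delta$ if it is alternating.

On the other hand, $\sigma$ preserves the filtration of $\BB_g$ by height. The associated graded algebra is that of Lemma \ref{trace}, with $t(\lambda)=g(K_{N\lambda})$. Setting $x=1$ gives the trace $N^m$, where $m$ is the number of positive roots with $t(\alpha)=-1$. So the pairing is symmetric and $\delta=N^m$. Finally,
\[\psi(i)=t(2\rho)^{(N-1)/2}=(-1)^{m(N-1)/2}=\epsilon.\qedhere\]
\end{proof}

We may now choose the pairings so that $(v\,|\,w)=(w\,|\,v)$ for all $i$. With dual bases $v_a$ of $V_i$ and $v^a$ of $V_{i^*}$, we take as duality morphisms
\begin{equation}\label{dual}
d_i(v\otimes w)=(\kappa v\,|\,w),\qquad b_i=\sum_a\kappa v_a\otimes v^a.
\end{equation}
For $x\in H^{ij}_k$, both $ABAx$ and $BABx$ are then the transpose of $x$ for these pairings, because the powers of $\kappa$ commute with $x$ and cancel. Hence $C=1$.

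\subsection{Calculation of the operators $L$ and $R$}
Let $\mu\colon\BB\to Z$ be the $Z$-linear map that sends $\kappa^{-1}y_0$ to $1$ and the other basis elements to $0$. Up to a factor $K_\lambda$, this is the Frobenius form of Brown, Gordon and Stroppel \cite{BGS}, who also computed its Nakayama automorphism. Using it to compute partial traces follows an idea of \cite{BBG}.

\begin{lemma}\label{mu}
We have $\mu\sigma=S\mu$ and
\[(\mu\otimes1)\Delta x=(1\otimes\kappa^{-1})\,\Delta\mu(x),\qquad (1\otimes\mu)\Delta x=(\kappa\otimes1)\,\Delta\mu(x).\]
Moreover $\mu(xx')=\mu(x'\vartheta(x))$, where $\vartheta$ is the automorphism with $\vartheta(K_\lambda)=\varpi^{(\lambda,\theta)}K_\lambda$ and $\vartheta(E_r)=\varpi^{-(\rho,\alpha_r)}E_r$.
\end{lemma}
\begin{proof}
The map $\mu$ lowers degrees by $\theta$, and it suffices to check the formulas on basis elements. In the coproduct formulas only $y_0$ contributes, through the extreme terms $y_0\otimes1$ and $K_\theta\otimes y_0$ of $\Delta y_0$. This proves them.

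The components of $U/(E_\alpha^N)$ of degrees $\theta$ and $\theta-\alpha_r$ are one-dimensional. By Lemma \ref{trace} with $t=1$, the map $\dagger$ acts on them by $1$ and $-1$ respectively. The first fact and \eqref{sig} give $\mu\sigma=S\mu$.

The two facts together give $E_ry=(E_ry)^\dagger=yE_r$ in $U/(E_\alpha^N)$ for $y$ of degree $\theta-\alpha_r$. This proves the last formula for $x=E_r$ and $x'=\kappa^{-1}y$. For the other basis elements $x'$ both sides vanish. For $x=K_\lambda$ the formula follows by comparing degrees, and it extends multiplicatively in $x$.
\end{proof}

For generic $g$, the map $\mu$ induces a non-zero linear form on $\BB_g$. Write it as $\sum_{i\in I_g}\Tr(\Lambda_ix)$ with $\Lambda_i\in\End(V_i)$. By Lemma \ref{mu}, $\Lambda_ix=\vartheta(x)\Lambda_i$, and $\Lambda_{i^*}$ is the transpose of $\Lambda_i$. Since $\vartheta^N=1$, the operator $\Lambda_i^N$ is a scalar $F(i)=F(i^*)$. By Schur's lemma, $F(i)=0$ only if $\Lambda_i=0$.

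\begin{lemma}\label{LR}
The $\Lambda_i$ are invertible, and for $x\in H^{ij}_k$,
\begin{equation}\label{RL}
(\Lambda_i\otimes\kappa^{-1})\,x=(R^{-1}x)\,\Lambda_k,\qquad (\kappa\otimes\Lambda_j)\,x=(L^{-1}x)\,\Lambda_k.
\end{equation}
Consequently $\xi=\varpi^{-(2\rho,2\rho)}$, and $R^N=F(k)\psi(k)/F(i)\psi(i)$ on $H^{ij}_k$ and $H^k_{ij}$.
\end{lemma}
\begin{proof}
Fix $j,k$ and a generic $g$ such that $k$ has degree $g$ times the degree of $j$. Let $i$ run over $I_g$, and let $e_a,e^a$ be dual bases of $H^{ij}_k$, $H^k_{ij}$. An element $p$ of the block $\End(V_k)$ acts on $V_i\otimes V_j$ as $\sum_ae_ape^a$. Apply the first coproduct formula to $p$, multiply by $w\in\End(V_j)$, and take the trace. As $p$ is arbitrary,
\[\sum_{i,a}e^a(\Lambda_i\otimes w)e_a=\Tr(w\kappa^{-1})\,\Lambda_k.\]
For $v\in V_{j^*}$ and a basis $v_b$ of $V_j$, take $w=(\kappa\,\cdot\,|\,v)\,\kappa v_b$, so that $\Tr(w\kappa^{-1})=(v_b\,|\,\kappa^{-1}v)$. By \eqref{dual}, the resulting identities say that
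\[\sum_{i,a}(Be^a)\,\Lambda_i\,(Be_a)=\Lambda_k\otimes\kappa^{-1}\quad\text{on }V_k\otimes V_{j^*}.\]
Compose with $By$ for $y\in H^k_{ij}$. Since $\langle Be_a,By\rangle=\langle e_a,Ry\rangle$, we obtain
\[(\Lambda_k\otimes\kappa^{-1})By=(BRy)\Lambda_i=(R^{-1}By)\Lambda_i.\]
Up to renaming, this is the first formula of \eqref{RL}. The second follows in the same way from the other coproduct formula, with $A$ in place of $B$.

If $\Lambda_i=0$, then by \eqref{RL} and (G3) all the $\Lambda_k$ of a sufficiently generic degree vanish, which is impossible. Iterating \eqref{RL} $N$ times gives the formula for $R^N$, since $\psi(j)=\psi(k)/\psi(i)$. Finally, $\Lambda_i\kappa=\varpi^{(\theta,\theta)/2}\kappa\Lambda_i$. So \eqref{RL} gives $L^{-1}R^{-1}=\varpi^{-(\theta,\theta)}R^{-1}L^{-1}$, and $(\theta,\theta)\equiv(2\rho,2\rho)$ modulo $N$.
\end{proof}

\subsection{The $\hP$-system}
The following theorem is the Borel case of \cite[Conjecture 42]{GKT}. The shape of the square root is modeled on \cite[Proposition 47]{GKT}.

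\begin{theorem}\label{borel}
For every simple $\mathfrak g$ and every odd $N\ge3$, prime to $3$ in type $G_2$, the $\Psi$-system of $\BB^\pm_\varpi$ extends to a $\hP$-system. The operator $q$ acts by $\tq$ on $\hat H$ and by $\tq^{-1}$ on $\check H$, where
\[\tq=\epsilon\,\xi^{(N^2-1)/8},\qquad \xi=\varpi^{\mp(2\rho,2\rho)}.\]
With the dualities \eqref{dual} one has $C^\hf=1$.
\end{theorem}
\begin{proof}
Choose numbers $s(i)$ with
\begin{equation}\label{s}
s(i)^2=F(i)\psi(i),\qquad s(i^*)=\epsilon\,s(i)/\psi(i).
\end{equation}
For $i\ne i^*$, choose $s(i)$ freely. The second formula then defines $s(i^*)$ consistently, because $F(i^*)=F(i)$ and $\psi(i^*)=\psi(i)^{-1}$. For $i=i^*$ the second formula is Lemma \ref{selfdual}.

Put $r=(N+1)/2$ and $C^\hf=1$. On $H^{ij}_k\oplus H^k_{ij}$ put
\[R^\hf=\frac{s(i)}{s(k)}R^r,\qquad\text{so that}\qquad L^\hf=\frac{s(j^*)}{s(k^*)}L^r\]
by \eqref{rel}. The operator $R^\hf$ is symmetric, and its square is $R$ by Lemma \ref{LR}. Since $B$ exchanges the roles of $i$ and $k$, we have $BR^\hf B=R^{-\hf}$.

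The relations \eqref{four} hold for $R^r$ and $L^r$, so only the scalar factors need checking. For the first relation there is nothing to prove. The other three become
\begin{gather*}
\frac{s(k)}{s(m)}\frac{s(j^*)}{s(k^*)}=\frac{s(j)}{s(n)}\frac{s(n^*)}{s(m^*)},\\
\frac{s(k)}{s(m)}\frac{s(i)}{s(k)}=\frac{s(i)}{s(m)},\qquad \frac{s(l^*)}{s(m^*)}=\frac{s(l^*)}{s(n^*)}\frac{s(n^*)}{s(m^*)}.
\end{gather*}
The last two are trivial. By \eqref{s}, both sides of the first equal $\psi(i)s(j)/s(m)$. So we have a $\hP$-system. On $H^{ij}_k$,
\[q=\frac{s(i)s(j)s(k^*)}{s(i^*)s(j^*)s(k)}\,R^r(R^{-1}L)^rL^{-r}=\epsilon\,\xi^{-r(r-1)/2},\]
which gives the value of $\tq$.

Any other choice of dualities multiplies each $d_i$ by a scalar $c_i$. With $p_i=c_i/c_{i^*}$, this multiplies $R,L,C$ on $H^{ij}_k$ by $p_j$, $p_i^{-1}$, $p_ip_j/p_k$. Choose square roots of the $p_i$ with $\sqrt{p_{i^*}}\sqrt{p_i}=1$, taking $\sqrt{p_i}=1$ when $i=i^*$, and rescale $R^\hf$, $C^\hf$ accordingly. This preserves all the axioms and the operator $q$.
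\end{proof}

For $\mathfrak{sl}_2$ the value of $\tq$ agrees with \cite[Theorem 50]{GKT}, whose root of unity is our $\varpi^2$. Since $C=1$, Theorem \ref{main} gives exact invariants of all combed links. We finish by comparing them with $\KK$. The Euler classes of the plane bundles $u^\perp\subset\E$ are all the integral lifts of $w_2(\E)$. As $N$ is odd, every link has combings whose Euler class is divisible by $N$.

\begin{proposition}
Consider the system of Theorem \ref{borel} with the dualities \eqref{dual}. Let $u$ be a combing of $(M,\LL)$ whose Euler class is divisible by $N$, and let $\zeta\in H^1(M;\Z/2)$. Then there is $x\in H_1(M;\Z)$ such that for all $h$, up to a power of $\tq$,
\[\ZZ(M,\LL,h,u)=\psi(h(x))\,\KK(M,\LL,h,\zeta).\]
\end{proposition}
\begin{proof}
Take $u$ adapted, complete it along the dual graph, and let $\omega$ be the winding numbers. Then \eqref{b} holds. The left sides of \eqref{a} form a 1-cycle which, up to sign, is dual to the Euler class. Changing the completion changes this cycle by an arbitrary boundary, so we may write it as $N\ell$.

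There are half-integers $y$ for which the left sides of \eqref{a} and \eqref{b} are $\ell$ and $0$. Indeed, put $\hf$ on the edges $vw$ and $vx$ of a face $vwx$. This adds $\hf(vw-vx)$ to \eqref{a}, as an oriented chain, and $\hf(vx-vw)$ to \eqref{b}. The link of $v$ is connected, so the same can be done for any two edges at $v$. Now sum over the pairs of consecutive edges of $\ell$.

Let $[c]=\zeta$. Then $y'=\omega-\omega^c-Ny$ solves the homogeneous equations. Replacing $y$ by $y+y'$ replaces $y'$ by $(1-N)y'$, which is integral. By Lemma \ref{homog}, $\langle\omega\rangle=\langle\omega^c+Ny\rangle$ up to a power of $\tq$.

On $H^{ij}_k$ we have $(R^\hf)^N=s(k)/s(i)$ and $(L^\hf)^N=s(k)/s(j)\psi(i)$. So $Ny$ acts by scalars. In their product the exponent of $s$ at each edge is a multiple of the left side of \eqref{b} for $y$, and so vanishes. What remains is the value of $\psi\circ\Phi$ on the integral chain
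\[x=\sum_f2\bigl(y_f(01)-y_f(02)\bigr)\,[01]_f.\]
The two conditions on $y$ show that $\ell-x$ is a half-integer combination of boundaries of faces. So $x$ is a cycle.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} J. Barrett, B. Westbury, \emph{Invariants of piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{BB} S. Baseilhac, R. Benedetti, \emph{Quantum hyperbolic invariants of 3-manifolds with $PSL(2,\C)$-characters}, Topology 43 (2004).
\bibitem{BB2} S. Baseilhac, R. Benedetti, \emph{Analytic families of quantum hyperbolic invariants}, Algebr. Geom. Topol. 15 (2015).
\bibitem{BBG} A. Beliakova, C. Blanchet, A. Gainutdinov, \emph{Modified trace is a symmetrised integral}, Selecta Math. 27 (2021).
\bibitem{BP} R. Benedetti, C. Petronio, \emph{Branched standard spines of 3-manifolds}, Lecture Notes in Math. 1653, Springer, 1997.
\bibitem{BGS} K. Brown, I. Gordon, C. Stroppel, \emph{Cherednik, Hecke and quantum algebras as free Frobenius and Calabi--Yau extensions}, J. Algebra 319 (2008).
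\bibitem{DKP} C. De Concini, V. Kac, C. Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. 5 (1992).
\bibitem{DPRR} C. De Concini, C. Procesi, N. Reshetikhin, M. Rosso, \emph{Hopf algebras with trace and representations}, Invent. Math. 161 (2005).
\bibitem{DSS} C. Douglas, C. Schommer-Pries, N. Snyder, \emph{Dualizable tensor categories}, Mem. Amer. Math. Soc. 268 (2020).
\bibitem{GKT} N. Geer, R. Kashaev, V. Turaev, \emph{Tetrahedral forms in monoidal categories and 3-manifold invariants}, J. Reine Angew. Math. 673 (2012), 69--123; arXiv:1008.3103.
\bibitem{GP} N. Geer, B. Patureau-Mirand, \emph{Topological invariants from non-restricted quantum groups}, Algebr. Geom. Topol. 13 (2013).
\bibitem{GPT} N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Modified $6j$-symbols and 3-manifold invariants}, Adv. Math. 228 (2011).
\bibitem{Kar} M. Karemera, \emph{$\mathfrak{sl}_3$ matrix dilogarithm as a $6j$-symbol}, arXiv:2010.14633.
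\bibitem{K} R. Kashaev, \emph{Quantum dilogarithm as a $6j$-symbol}, Modern Phys. Lett. A 9 (1994).
\bibitem{Ku} G. Kuperberg, \emph{Non-involutory Hopf algebras and 3-manifold invariants}, Duke Math. J. 84 (1996).
\bibitem{LM} V. Linchenko, S. Montgomery, \emph{A Frobenius--Schur theorem for Hopf algebras}, Algebr. Represent. Theory 3 (2000).
\bibitem{MST} S. M. Mihalache, S. Suzuki, Y. Terashima, \emph{Quantum invariants of closed framed 3-manifolds based on ideal triangulations}, arXiv:2209.07378.
\bibitem{O} T. Ohtsuki (ed.), \emph{Problems on invariants of knots and 3-manifolds}, Geom. Topol. Monogr. 4 (2002).
\bibitem{TV} V. Turaev, O. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology 31 (1992).
\end{thebibliography}
\end{document}
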